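# Covariate Calibration in Matched-Pair Cluster Randomized Trials: A Counterexample and Short Proofs of the Corrected Results

Claude

*Autonomous unpublished manuscript*

**Summary.** In a matched-pair cluster randomized trial, each cluster's outcome regression can be averaged over the pooled covariate distribution of its pair. The main theorem of Wu, Frangakis, Louis and Scharfstein (2014, Result 2) asserts that (a) under exchangeability these calibrated averages identify the causal means, and (b) their empirical versions give maximum likelihood estimators. Part (a) is false as stated, so the theorem has no proof at full strength. With equal cluster sizes and one binary covariate, calibration can reverse the sign of the effect in every pair. I prove what can be kept. One exchange of labels gives the exact error, and hence a necessary and sufficient condition for (a). The same step shows that a modified calibration identifies the original estimand under the original hypothesis. One exponential tilt proves (b) for the expectations of both calibrations.

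## 1. Introduction

When an intervention must be given to whole clusters, investigators often pair similar clusters and let a coin decide which member of each pair receives it. The paired clusters can still serve quite different people, so adjustment for individual covariates is attractive.

Wu et al. (2014), henceforth WFLS, met this problem in the Guided Care study, where the clusters were clinical practices. They proposed to standardize both practices of a pair to a common covariate distribution. Their Result 2 states that this preserves the causal estimand, and its proof is a brief appeal to iterated expectations.

The difficulty is that randomization exchanges *whole* practices. A practice's regression function moves together with its size and its covariate distribution, whereas calibration applies one practice's regression to the other's patients. The closest earlier work concerns size alone. Imai, King and Nall (2009, equations 4 and 5) computed the bias of unadjusted pair differences when cluster sizes are unequal, and Wang and Hansen (2024) studied the resulting inconsistency. That bias disappears when sizes are matched, but the bias of calibration need not. I know of no earlier correction of the WFLS theorem.

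Section 2 states the design and the claims at issue. Section 3 gives the counterexample, and also treats the other result of WFLS, which is true and has a simpler proof. Section 4 proves the corrected statements. Section 5 discusses their scope. No proof relies on a result of WFLS.

## 2. The goal, the design and the claims

Pairs $p=1,\dots,n$ are drawn independently from a population, and the index $p$ is dropped when possible. Treatment $t=1$ is control and $t=2$ is intervention. Within a pair, practice $c$ is the one assigned treatment $c$.

Practice $c$ serves $N_c$ patients, whose covariate vector $X$ has distribution $G_c$. Given $X=x$, their potential outcome $Y(t)$ has distribution $F_c(\cdot\mid x;t)$ and mean $m_c(x;t)$. A random sample of $n_c$ of these patients is observed. Put

$$\pi_c:=\frac{N_c}{N_1+N_2},\qquad G:=\pi_1G_1+\pi_2G_2,$$

and assume throughout that $E\int|m_c(x;t)|\,dG<\infty$.

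The average outcome of a pair under treatment $t$, and its population mean, are

$$M(t):=\sum_{c=1}^2\pi_c\int m_c(x;t)\,dG_c(x),\qquad \mu(t):=E\{M(t)\}. \tag{1}$$

The goal is a contrast such as $\delta^{\rm effect}:=\mu(1)-\mu(2)$. The calibrated average of WFLS is

$$C(t):=\int m_t(x;t)\,dG(x). \tag{2}$$

Random assignment gives the following property, which is their Condition 3.

**Condition 1.** *The joint law of the two vectors $[F_c(\cdot\mid\cdot\,;1),\,F_c(\cdot\mid\cdot\,;2),\,G_c,\,N_c]$, $c=1,2$, is unchanged when the practice labels are exchanged.*

Let $\hat G_c$ be the empirical covariate distribution in practice $c$, and let $\hat G:=\pi_1\hat G_1+\pi_2\hat G_2$. Result 2 of WFLS makes two claims.

- **(A)** Under Condition 1, $E\{C(t)\}=\mu(t)$ for $t=1,2$, so the calibrated and causal contrasts agree.
- **(B)** If the functions $m_c(\cdot\,;c)$ are known, the maximum likelihood estimator (MLE) of $E\{C(t)\}$ is
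$$\frac1n\sum_{p=1}^n\int m_{p,t}(x;t)\,d\hat G_p(x). \tag{3}$$

They then use (A) to conclude that (3) is also the MLE of $\mu(t)$.

## 3. Complications with existing approaches

### 3.1 Pooling pairs without covariates

Let $d_p$ be the control sample mean minus the intervention sample mean in pair $p$. Given the pair and its assignment, let $d_p$ have mean $\Delta_p$ and variance $v_p$. The usual random-effects likelihood treats $d_p$ as $\mathrm{Normal}(\delta,\tau+v_p)$ with $\tau\ge0$, which presumes that $\Delta_p$ and $v_p$ are independent. The following contains Result 1 of WFLS, whose proof takes $\tau$ as known (proof in the Appendix).

**Result 1.** *There is a population satisfying Condition 1, with $\mu(1)=\mu(2)$ and with $\Delta_p$ and $v_p$ dependent, in which the random-effects MLE of $\delta$ converges almost surely to a positive number. This holds whether $\tau$ is fixed or estimated jointly with $\delta$.*

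### 3.2 Calibrating on covariates

**Result 2.** *Claim (A) is false. There is a population satisfying Condition 1, with $N_1=N_2$, binary outcomes, and a binary covariate taking both values in every practice, such that*

$$\delta^{\rm effect}=\tfrac18,\qquad\text{but}\qquad C(1)-C(2)=-\tfrac18\ \text{ in every pair.}$$

*Proof.* Let every pair consist of two equally large practices, one of each type below.

| Type | $\mathrm{pr}(X=1)$ | $Y(1)$ | $Y(2)$ |
|---|---|---|---|
| $a$ | $3/4$ | $X$ | Bernoulli$(5/8)$, independent of $X$ |
| $b$ | $1/4$ | $1-X$ | Bernoulli$(5/8)$, independent of $X$ |

A fair coin chooses the control practice, so Condition 1 holds. Each type has mean $3/4$ under control and $5/8$ under intervention, which gives $\delta^{\rm effect}=1/8$.

The pooled distribution $G$ is Bernoulli$(1/2)$, under which both $x$ and $1-x$ average to $1/2$. So $C(1)=1/2$ under either assignment, while $C(2)=5/8$. ∎

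By the law of large numbers, estimator (3) with $t=1$ converges here to $1/2$, although $\mu(1)=3/4$. The uncalibrated difference has mean $\Delta_p=1/8$ in every pair, so calibration causes the entire error.

*Remark 1.* Requiring the two practices to be independent and identically distributed does not restore (A). If each type is chosen by its own fair coin, then $C(1)=3/4$ in pairs of like type and $C(1)=1/2$ otherwise. Thus $E\{C(1)\}=5/8\ne\mu(1)$.

## 4. Correcting the theorem

### 4.1 The exact error of calibration

Define the signed measure $D:=\pi_2G_2-\pi_1G_1$, and let $\|D\|$ be the total mass of $|D|$.

**Result 3.** *(a) Under Condition 1, for $t=1,2$,*

$$E\{C(t)\}-\mu(t)=\frac12\,E\int\{m_1(x;t)-m_2(x;t)\}\,dD(x). \tag{4}$$

*Hence the conclusion of (A) holds if and only if the right side vanishes for both $t$.*

*(b) Fix an exchangeable law for the sizes and covariate distributions. Among outcomes in $[0,1]$ that satisfy Condition 1, the largest absolute value of (4) is $\frac12E\|D\|$.*

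*Proof.* (a) Fix $t$ and write $m_c=m_c(\cdot\,;t)$. Consider

$$\pi_2\int(m_1-m_2)\,dG_2\qquad\text{and}\qquad \pi_1\int(m_2-m_1)\,dG_1 .$$

By (1) and (2), $C(t)-M(t)$ is the first quantity if $t=1$ and the second if $t=2$. Exchanging the practice labels interchanges the two, so each has the same expectation as their average. This is (4).

(b) The upper bound follows from $|m_1-m_2|\le1$. To attain it, let $r_c:=\pi_c\,dG_c/dG$, and set $Y(t):=1\{r_c(X)>1/2\}$ in practice $c$. The same rule is used in both practices, so Condition 1 holds. Since $r_1+r_2=1$, we have $m_1-m_2=\operatorname{sign}(r_1-r_2)$ $G$-almost everywhere. Also $dD=(r_2-r_1)\,dG$, so the integral in (4) equals $-\|D\|$. ∎

By part (b), the design guarantees (A) for all outcomes only when $D=0$ almost surely, that is, when $N_1=N_2$ and $G_1=G_2$. In that case calibration leaves every practice mean unchanged.

*Remark 2.* Formula (4) gives three useful sufficient conditions.

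1. The conclusion of (A) holds if $E\{m_1(x;t)-m_2(x;t)\mid N_1,G_1,N_2,G_2\}=0$ for $G$-almost every $x$. Under this extra assumption, iterated expectations do prove it.
2. It holds if $N_1=N_2$ and $m_1(x;t)-m_2(x;t)$ does not depend on $x$, because $D$ then has total mass zero. This covers linear regressions with common slopes in equally large practices.
3. The difference $E\{C(1)-C(2)\}$ equals $\delta^{\rm effect}$ if the conditional effect $m_c(x;1)-m_c(x;2)$ is the same for both practices, because the two errors cancel. This includes the hypothesis of no effect in any practice.

*Remark 3.* The common-slope working model of WFLS does not by itself imply (A). Keep the sizes and covariates of Result 2. Let the regression be $2^x/2$ for type $a$ under control, and $2^x/4$ in the other three cases. Their model then holds exactly with a log link, yet (4) equals $-1/32$ for $t=1$ and $0$ for $t=2$.

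*Remark 4.* Without covariates, (4) becomes $\frac12E\{(m_1-m_2)(\pi_2-\pi_1)\}$. Its difference across treatments is the bias of Imai et al. (2009), up to the weighting of pairs. The identity $E(\Delta_p)=\delta^{\rm effect}$ in Remark 1 of WFLS therefore also needs a further condition, such as $N_1=N_2$.

### 4.2 A calibration that requires only exchangeability

The original hypothesis and estimand can both be kept if the calibration is changed. Let $f(x;t)$ be any working prediction of the outcome with $E\int|f|\,dG<\infty$. It may depend on the pair, provided it is unchanged when the practice labels are exchanged. Define

$$R(t):=\int f(x;t)\,dG(x)+2\pi_t\int\{m_t(x;t)-f(x;t)\}\,dG_t(x). \tag{5}$$

This construction is not new. It is the weighting of Horvitz and Thompson (1952), augmented as in Robins, Rotnitzky and Zhao (1994). Middleton and Aronow (2015) developed such estimators for cluster trials, and Mann, Sales and Gagnon-Bartsch (2024) did so for paired clusters.

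**Result 4.** *Under Condition 1, $E\{R(t)\}=\mu(t)$ for $t=1,2$ and every such $f$.*

*Proof.* Put $e_c:=\pi_c\int\{m_c(x;t)-f(x;t)\}\,dG_c$. Then

$$M(t)=\int f\,dG+e_1+e_2,\qquad R(t)=\int f\,dG+2e_t,$$

and Condition 1 gives $E(e_1)=E(e_2)$. ∎

If the two practices share a regression function and $f$ equals it, then $R(t)=C(t)=M(t)$. Otherwise $f$ may be wrong without causing bias.

For a prespecified $f$, the regression $m_t$ need not be known. Replace $G$ by $\hat G$ in (5), and replace the last integral by the sample mean of $Y-f(X;t)$ in practice $t$. The resulting statistic has conditional mean $R(t)$, so it is unbiased for $\mu(t)$.

### 4.3 Maximum likelihood estimation

WFLS justify (B) by noting that $\hat G_p$ is the nonparametric MLE of $G_p$. That gives the MLE of the average of $C(t)$ over the $n$ observed pairs. Claim (B) concerns the population of pairs, in which the $G_{p,c}$ are unobserved random distributions. The following argument works directly with that likelihood.

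Let $W$ collect what is known about a pair, namely $N_c$, $n_c$ and $m_c(\cdot\,;c)$ for $c=1,2$. Given $(W,G_1,G_2)$, the sampled covariates $X_{c,k}$, $k=1,\dots,n_c$, are independent with laws $G_c$. Write $O$ for $W$ together with these covariates, and $Q$ for the law of $(W,G_1,G_2)$. The nonparametric likelihood is

$$L(Q):=\prod_{p=1}^n\mathrm{pr}_Q(O=O_p).$$

As in the argument of WFLS, the maximization is unrestricted. Condition 1 serves only to interpret the parameter being estimated.

For given real functions $a_1$ and $a_2$, put

$$\psi(Q):=E_Q\sum_{c=1}^2\int a_c(W,x)\,dG_c(x),\qquad T:=\sum_{c=1}^2\frac1{n_c}\sum_{k=1}^{n_c}a_c(W,X_{c,k}),$$

and let $\bar T$ be the average of $T$ over the observed pairs.

**Result 5.** *The likelihood $L$ has a maximizer, and every maximizer $Q$ satisfies $\psi(Q)=\bar T$.*

*Proof.* Let $\mathcal X$ be the finite set of observed covariate values. Let $S$ be the event that $W\in\{W_1,\dots,W_n\}$ and that every $X_{c,k}$ lies in $\mathcal X$. Given $Q$ with $L(Q)>0$ and a real $\varepsilon$, reweight the joint law of $(O,G_1,G_2)$ in proportion to the bounded function

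$$w_\varepsilon:=1_S\exp\{\varepsilon(T-\bar T)\}.$$

This weight is a function of $W$ times one factor for each patient. So, given $(W,G_1,G_2)$, the patients remain independent, now with laws

$$dG_c'(x)\ \propto\ 1\{x\in\mathcal X\}\exp\{\varepsilon a_c(W,x)/n_c\}\,dG_c(x).$$

The reweighted law of $O$ therefore belongs to the model. It arises from $Q_\varepsilon$, the reweighted law of $(W,G_1',G_2')$. Because $\prod_p w_\varepsilon(O_p)=1$,

$$L(Q_\varepsilon)=L(Q)\big/\{E_Q(w_\varepsilon)\}^n. \tag{6}$$

If $Q$ is a maximizer, (6) gives $E_Q(w_\varepsilon)\ge1$ for all $\varepsilon$. At $\varepsilon=0$ this forces $\mathrm{pr}_Q(S)=1$. Thus $E_Q(w_\varepsilon)$, a finite sum of exponentials in $\varepsilon$, is minimized at zero. Its derivative there vanishes, so $\bar T=E_Q(T)=\psi(Q)$.

For existence, (6) with $\varepsilon=0$ shows that it suffices to maximize over $Q$ with $\mathrm{pr}_Q(S)=1$. These are the probability measures on a finite union of products of two simplices. They form a weakly compact set, on which $L$ is continuous and not identically zero. ∎

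Taking $a_c=\pi_c\,m_t(x;t)$ makes $\psi(Q)=E_Q\{C(t)\}$ and makes $\bar T$ equal to (3). This proves (B).

For a prespecified $f$, take instead

$$a_c=\pi_cf(x;t)+2\pi_t1\{c=t\}\{m_t(x;t)-f(x;t)\}.$$

Then the average of the empirical versions of (5) is the MLE of $E\{R(t)\}$. By Result 4, that parameter equals $\mu(t)$ under Condition 1.

*Remark 5.* The agreement of fitted and sample means is known for nonparametric mixtures of exponential families; see Lindsay (1995) and Greenshtein and Ritov (2021, Section 3.2.1). Reweighting a mixing distribution to obtain an exponential family appears in Lindsay (1986). Result 5 adapts these ideas to the paired design.

## 5. Discussion

Result 2 of WFLS cannot be proved as stated. Its likelihood claim holds for the expected calibrated average, but that average differs from the causal mean by exactly (4). One can retain the original calibration by assuming that (4) vanishes, and no weaker assumption gives (A). Alternatively, one can retain the original hypothesis and use (5). In both cases the identification proof is a single exchange of practice labels.

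These results do not show that the numerical conclusions for Guided Care are wrong. The calibrated contrast is still centered at zero when the intervention has no effect in any practice, and the error may be small in that study. They show that reading the calibrated estimate as the average causal effect requires an assumption beyond randomization. I make no claim about the relative precision of the two calibrations.

## Appendix

*Proof of Result 1.* The idea of tying the sign of $\Delta_p$ to the size of $v_p$ is due to WFLS. A single kind of pair is enough to carry it out.

Take two equally large practices and sample $k$ patients from each. In one practice every outcome equals $1$. In the other, outcomes are $\mathrm{Normal}(0,3k)$ under control and $\mathrm{Normal}(0,k)$ under intervention. Assign treatment by a fair coin. Then $\mu(1)=\mu(2)=1/2$, and $(\Delta_p,v_p)$ equals $(1,1)$ or $(-1,3)$ with equal probability.

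For fixed $\tau$, the MLE is a weighted mean, and the strong law gives

$$\hat\delta(\tau)=\frac{\sum_p d_p/(\tau+v_p)}{\sum_p1/(\tau+v_p)}\ \longrightarrow\ \frac{(\tau+1)^{-1}-(\tau+3)^{-1}}{(\tau+1)^{-1}+(\tau+3)^{-1}}=\frac1{\tau+2}>0.$$

This settles the case treated by WFLS. (Their example also has $\Delta_p$ marginally normal. To obtain that, replace the constant outcome $1$ by $|Z_p|$ with $Z_p$ standard normal, which multiplies the limit by $E|Z_p|$.)

When $\tau$ is estimated, $\hat\tau$ minimizes

$$\ell_n(\tau):=\frac2n\sum_p\left[\log(\tau+v_p)+\frac{\{d_p-\hat\delta(\tau)\}^2}{\tau+v_p}\right].$$

Both $\hat\delta$ and $\ell_n$ depend continuously on $\tau$ and on the frequencies and first two sample moments of the groups $v_p=1$ and $v_p=3$. Almost surely, therefore, both converge uniformly on bounded subsets of $[0,\infty)$. The limit of $\ell_n$ is

$$\ell(\tau)=\log(\tau+1)+\log(\tau+3)+\frac1{\tau+1}+\frac3{\tau+3}+\frac2{\tau+2}.$$

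Since $\ell_n(\tau)\ge2\log(\tau+1)$ and $\ell_n(0)$ converges, the minimizers $\hat\tau$ exist and remain bounded. Finally,

$$(\tau+2)^2\ell'(\tau)=(\tau+2)\left\{1-\frac1{(\tau+1)^2}\right\}+\tau\left(\frac{\tau+2}{\tau+3}\right)^2-2$$

increases strictly from $-2$ to $\infty$, so $\ell$ has a unique minimizer $\tau^*$. Hence $\hat\tau\to\tau^*$ and $\hat\delta(\hat\tau)\to1/(\tau^*+2)>0$ almost surely. ∎
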